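\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Unique continuation]{A short proof of unique continuation for the dispersion generalized Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kenig, Pilod, Ponce and Vega showed that two solutions of the dispersion generalized Benjamin-Ono equation which agree on an open set of space-time agree everywhere. We give a short, self-contained proof. The difference of the solutions is cut in two at an interval where it vanishes, and a one-sided fractional derivative is applied to each piece. One identity between Fourier multipliers then reduces every admissible order of dispersion to the classical fact that settles the Benjamin-Ono case. The proof uses no extension problem, Carleman estimate, kernel of the fractional Laplacian or moment problem.
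\end{abstract}

\maketitle

\section{Introduction}

This note concerns real solutions of the dispersion generalized Benjamin-Ono equation
\begin{equation}\label{eq}
\partial_tu-\partial_xD_x^{\alpha}u+u\partial_xu=0,\qquad (x,t)\in\R\times[0,T].
\end{equation}
We write $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, so that $\partial_xD_x^\alpha$ is the Fourier multiplier $i\xi|\xi|^\alpha$. For $\alpha\geq-1$ it maps $H^{1+\alpha}(\R)$ into $L^2(\R)$ and takes real functions to real functions. The values $\alpha=2,1,-1$ give the Korteweg-de Vries (KdV), Benjamin-Ono (BO) and Hilbert-Burgers equations.

The question is whether a solution is determined by its values on an open set. Saut and Scheurer \cite{SaSc} answered it for KdV, and Kenig, Ponce and Vega \cite{KPV} for $\alpha=\pm1$. The range $\alpha\in(-1,2)\setminus\{0,1\}$ is the main theorem of Kenig, Pilod, Ponce and Vega \cite{KPPV}. We prove it in the following form.

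\begin{theorem}\label{main}
Let $\alpha\in[-1,\infty)\setminus2\Z$, $s>3/2$ and $s\geq1+\alpha$. Let
\begin{equation}\label{class}
u_1,\,u_2\in C([0,T]:H^s(\R))\cap C^1([0,T]:L^2(\R))
\end{equation}
be real solutions of \eqref{eq}. If $u_1=u_2$ on a non-empty open set $\Omega\subset\R\times[0,T]$, then $u_1=u_2$ on $\R\times[0,T]$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{KPPV}. There $s>\max\{1+\alpha,3/2\}$ and the solutions are $C^1$ in time with values in some $H^{s'}$, $s'>0$, so \eqref{class} holds. The further hypothesis $x\partial_xu_j\in L^\infty([0,T]:L^2(\R))$, made there when $\alpha\leq-1/2$, is not needed.
\end{remark}

In the same way, \cite[Corollary 1.3]{KPPV} holds without a weight.

\begin{corollary}\label{cor}
With $\alpha$ and $s$ as above, a real solution of \eqref{eq} in the class \eqref{class} which is constant on a non-empty open set is identically zero.
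\end{corollary}

As in \cite{KPV} and \cite{KPPV}, the difficulty lies in a statement at a fixed time.

\begin{theorem}\label{static}
Let $\alpha\in[-1,\infty)\setminus2\Z$ and let $f\in H^{1+\alpha}(\R)$ be real. If $f$ and $\partial_xD_x^\alpha f$ vanish a.e. on a non-empty open interval, then $f=0$.
\end{theorem}

This is a form of the well-known antilocality of the fractional Laplacian, and our contribution is its proof. In \cite{KPPV} antilocality is quoted from Ghosh, Salo and Uhlmann \cite{GSU}, whose proof rests on the Caffarelli-Silvestre extension \cite{CaSi} and on R\"uland's Carleman estimates \cite{Ru}.

The simplest earlier proofs we know are moment arguments, in a line that begins with M.~Riesz \cite{Ri}; see Ilmavirta and M\"onkk\"onen \cite{IlMo}, Berger and Schilling \cite{BeSc}, and Prasad \cite{Pr}. One represents the operator by its singular kernel and differentiates under the integral sign to all orders. One then identifies the span of the derivatives of the kernel, and concludes by polynomial approximation and duality.

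None of these steps occurs below. The BO case follows from the fact that a non-zero function with spectrum in a half-line cannot vanish on an interval. To reach the other values of $\alpha$ we add only the identity
\begin{equation}\label{key}
i\xi|\xi|^\alpha=e^{-i\pi\alpha/2}\,(i\xi)^{1+\alpha}=-e^{i\pi\alpha/2}\,(-i\xi)^{1+\alpha},\qquad \xi>0.
\end{equation}
Here and below, powers are principal: $(\pm i\xi)^\gamma=|\xi|^\gamma e^{\pm i\pi\gamma\sgn(\xi)/2}$. The multiplier $(i\xi)^{1+\alpha}$ spreads supports only to the right, and $(-i\xi)^{1+\alpha}$ only to the left. We apply the first to the part of $f$ on the right of the interval and the second to the part on the left, so that neither reaches the interval.

\begin{remark}
(i) The moment argument is also brief in one dimension once the kernel is granted, so our gain over it is in ingredients more than in lines. We work directly from the multiplier, in $L^2$, with one computation for all $\alpha$, positive or negative. The same computation handles sums of different orders (Remark \ref{sums}), where the derivatives of the kernel are no longer pure powers.

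(ii) Comparing a symbol with its holomorphic branches is not a new idea. It is the branch-cut method of Liess \cite{Li}, made quantitative by Garc\'{\i}a-Ferrero and R\"uland \cite{GFRu} for functions supported in a bounded interval and observed on both sides of it. This is the closest work we know; see also Ishikawa \cite{Is} on one-sided antilocality. What we add is to cut $f$ at the gap, to use opposite branches on the two pieces, and to finish by taking an imaginary part. We have not seen this arrangement elsewhere.
\end{remark}

The higher dimensional results of \cite{KPPV} rest on two static statements, Theorem B and Theorem 1.6 of that paper. Both also follow from Theorem \ref{static}, being the cases $m=0$ and $m=1$ of the next result. It goes back to Segal and Goodman \cite{SeGo} and Murata \cite{Mu}, and it is not used for Theorem \ref{main}.

\begin{theorem}\label{higher}
Let $m\geq0$, $\alpha\in(0,\infty)\setminus2\Z$ and $f\in H^\sigma(\R^n)$ for some $\sigma\in\R$. If $f$ and $(m^2-\Delta)^{\alpha/2}f$ vanish on a non-empty open set, then $f=0$.
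\end{theorem}

Section 2 proves Theorem \ref{static}. Section 3 deduces Theorem \ref{main} and Corollary \ref{cor}. Theorem \ref{higher} is proved in Section 4 (appendix).

\section{Preliminary results}

We need two classical facts, and we include their proofs. The first is the uniqueness property of the Hardy space used in \cite{KPV}.

\begin{lemma}\label{hardy}
If $h\in L^2(\R)$ vanishes on a non-empty open interval $I$ and $\widehat h$ vanishes on $(0,\infty)$, then $h=0$.
\end{lemma}

\begin{proof}
The function $F(z)=\int h(y)(y-z)^{-1}dy$ is holomorphic on the connected open set $(\mathbb C\setminus\R)\cup I$. By Plancherel's theorem,
$$
F(z)=\pm i\int_{\pm\xi>0}e^{iz\xi}\,\widehat h(\xi)\,d\xi\qquad\text{for }\pm\Ima z>0.
$$
So $F$ vanishes in the upper half-plane, and hence everywhere. Taking $z=x-i$ shows that the integrable function $\mathbf 1_{\xi<0}\,e^{\xi}\,\widehat h(\xi)$ has zero Fourier transform. Thus $\widehat h=0$.
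\end{proof}

For $\gamma\geq0$ let $\partial_\pm^\gamma:H^\gamma(\R)\to L^2(\R)$ be the multiplier $(\pm i\xi)^\gamma$. It is injective, since its symbol is non-zero for $\xi\neq0$. The second fact says that it is one-sided. The proof is the Gr\"unwald-Letnikov formula \cite[\S20]{SKM}.

\begin{lemma}\label{onesided}
Let $f\in H^\gamma(\R)$ be real. Then $\partial_\pm^\gamma f$ is real. If $f=0$ on $(-\infty,a)$, then $\partial_+^\gamma f=0$ there. If $f=0$ on $(a,\infty)$, then $\partial_-^\gamma f=0$ there.
\end{lemma}

\begin{proof}
The case $\gamma=0$ is trivial. For $\gamma>0$, the binomial series $(1-z)^\gamma=\sum_{k\geq0}c_kz^k$ has real coefficients and converges absolutely for $|z|\leq1$. The multipliers $\epsilon^{-\gamma}(1-e^{\mp i\epsilon\xi})^\gamma$ are bounded by $|\xi|^\gamma$ and tend to $(\pm i\xi)^\gamma$ as $\epsilon\downarrow0$. By Plancherel's theorem and dominated convergence,
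$$
\partial_\pm^\gamma f=\lim_{\epsilon\downarrow0}\ \epsilon^{-\gamma}\sum_{k\geq0}c_k\,f(\,\cdot\mp k\epsilon)\qquad\text{in }L^2(\R).
$$
All three assertions can be read off this formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{static}]
Translate the interval to $I=(-\delta,\delta)$. Let $f_\pm=\mathbf 1_{\pm x>0}\,f$. These functions lie in $H^{1+\alpha}(\R)$, because $f=0$ on $I$ and so the cutoffs may be taken smooth. By Lemma \ref{onesided}, the functions $g_\pm=\partial_\pm^{1+\alpha}f_\pm$ are real, with $g_+$ supported in $[\delta,\infty)$ and $g_-$ in $(-\infty,-\delta]$. Put
\begin{equation}\label{h}
h=\partial_xD_x^\alpha f-e^{-i\pi\alpha/2}g_++e^{i\pi\alpha/2}g_-\in L^2(\R).
\end{equation}
Each term vanishes on $I$, and $\widehat h=0$ on $(0,\infty)$ by \eqref{key}. Lemma \ref{hardy} gives $h=0$, and so
$$
0=\Ima h=\sin(\pi\alpha/2)\,(g_++g_-).
$$
The sine is non-zero because $\alpha\notin2\Z$, and $g_+,g_-$ have disjoint supports. Hence $g_\pm=0$. By injectivity $f_\pm=0$, that is, $f=0$.
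\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Set $w=u_1-u_2$ and $v=(u_1+u_2)/2$. Then
\begin{equation}\label{diff}
\partial_tw+\partial_x(vw)=\partial_xD_x^\alpha w\qquad\text{in }C([0,T]:L^2(\R)).
\end{equation}
Choose non-empty open intervals $I$ and $J\subset(0,T)$ with $I\times J\subset\Omega$, and fix $t_0\in J$. Since $w=0$ on $I\times J$, the left side of \eqref{diff} vanishes on $I$ at time $t_0$. So $w(\cdot,t_0)$ satisfies the hypotheses of Theorem \ref{static}, and $w(\cdot,t_0)=0$.

Now multiply \eqref{diff} by $w$ and integrate in $x$. As $\partial_xD_x^\alpha$ is skew-symmetric,
$$
\Big|\frac{d}{dt}\|w(t)\|_2^2\Big|=\Big|\int w^2\,\partial_xv\,dx\Big|\leq\|\partial_xv(t)\|_\infty\|w(t)\|_2^2.
$$
The factor $\|\partial_xv(t)\|_\infty$ is bounded on $[0,T]$ because $s>3/2$. Gronwall's inequality, applied forward and backward from $t_0$, gives $w=0$ on $\R\times[0,T]$.
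\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For small $\epsilon>0$, the solutions $u(x,t)$ and $u(x+\epsilon,t)$ agree on a non-empty open set, hence everywhere. Thus $u(\cdot,t)$ is a periodic function in $L^2(\R)$, and it is zero.
\end{proof}

\begin{remark}\label{sums}
Theorems \ref{main} and \ref{static} remain true, with $\alpha=\max_j\alpha_j$ in the regularity hypotheses, if $\partial_xD_x^\alpha$ is replaced by a finite sum $\sum_j b_j\partial_xD_x^{\alpha_j}$. Here the $b_j$ are real and non-zero, and the $\alpha_j\geq-1$ are distinct and not all in $2\Z$.

To see this, let $h_j$ be the function \eqref{h} for $\alpha_j$. Lemma \ref{hardy} applies to $\sum_jb_jh_j$. Taking the imaginary part and separating the supports gives
$$
\Big(\sum_jb_j\sin(\pi\alpha_j/2)\,(\pm i\xi)^{1+\alpha_j}\Big)\widehat{f_\pm}(\xi)=0.
$$
On each half-line the sum is real analytic and not identically zero, so $f_\pm=0$. The proof of Theorem \ref{main} is unchanged.
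\end{remark}

\section{Appendix}

We pass from one dimension to $n$ by taking the time of a wave equation as the one-dimensional variable. The use of wave equations for antilocality is old; see Masuda \cite{Ma} for $\alpha=1$.

\begin{proof}[Proof of Theorem \ref{higher}]
Let $P=m^2-\Delta$. We may assume that $f$ is real and that $f$ and $P^{\alpha/2}f$ vanish on the ball $B_{3\delta}$ centered at the origin. Take a real $\eta\in C_c^\infty(B_\delta)$ and put $g=\Delta(\eta*f)$. Then $g$ and $P^{\alpha/2}g$ belong to $H^\infty(\R^n)$ and vanish on $B_{2\delta}$. It suffices to prove $g=0$. Indeed, this gives $\eta*f=0$, and $\eta$ can run through an approximate identity.

Fix $x\in B_\delta$. Using polar coordinates $\xi=r\omega$ and the variable $\rho=(m^2+r^2)^{1/2}$, we write
$$
a(t):=\big(\cos(t\sqrt P)\,g\big)(x)=\int_m^\infty\cos(t\rho)\,b(\rho)\,d\rho,
$$
where
$$
b(\rho)=(2\pi)^{-n}\rho\,r^{n-2}\int_{\mathbb S^{n-1}}e^{irx\cdot\omega}\,\widehat g(r\omega)\,d\omega .
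$$
By the Cauchy-Schwarz inequality, for every $k\geq0$,
$$
\int_m^\infty\rho^k|b(\rho)|^2\,d\rho\leq C\int_{\R^n}(m^2+|\xi|^2)^{(k+1)/2}\,|\xi|^{n-2}\,|\widehat g(\xi)|^2\,d\xi.
$$
The right side is finite, also for $n=1$, because $\widehat g=-|\xi|^2\,\widehat\eta\,\widehat f$. Hence $a$ is a real function in $H^\infty(\R)$, and
$$
D_t^\alpha a(t)=\int_m^\infty\rho^\alpha\cos(t\rho)\,b(\rho)\,d\rho=\big(\cos(t\sqrt P)\,P^{\alpha/2}g\big)(x).
$$
Solutions of $\partial_t^2U+PU=0$ propagate with speed at most one. So $a$ and $D_t^\alpha a$ vanish for $|t|<\delta$, and Theorem \ref{static} gives $a\equiv0$. Therefore
$$
(e^{-P}g)(x)=\frac1{\sqrt{4\pi}}\int_\R e^{-t^2/4}\,a(t)\,dt=0.
$$
This holds for every $x\in B_\delta$. The function $e^{-P}g$ is real analytic, since its Fourier transform is $e^{-m^2-|\xi|^2}\widehat g$. It therefore vanishes identically, and $g=0$.
\end{proof}

\end{document}
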